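# Free skew braces: a Nielsen–Schreier theorem, residual finiteness, and homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the additive and multiplicative groups of free braces and free skew braces. We prove that every sub-skew brace of a free skew brace is free. Free braces and free skew braces are residually of finite $p$-power order for every prime $p$, and have solvable word problem. We also describe the free involutive solution of the Yang–Baxter equation, and identify the comonadic homology of skew braces, in all degrees, with a relative group homology.

## 1. Introduction

A *skew brace* [GV] is a set $B$ with two group structures $B_+$ and $B_\circ$ such that
$$a\circ(b+c)=a\circ b-a+a\circ c .$$
It is a *brace* [R] if $B_+$ is abelian. The formula $\lambda_a(b)=-a+a\circ b$ defines an action of $B_\circ$ on $B_+$ by automorphisms. Put
$$\Gamma(B)=B_+\rtimes_\lambda B_\circ .$$

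A *sub-skew brace* is a subgroup for both operations, and an *ideal* is the kernel of a homomorphism. Let $B^{(1)}=B$, and let $B^{(n+1)}$ be the additive subgroup generated by all $\lambda_a(b)-b$ with $a\in B^{(n)}$, $b\in B$. If some $B^{(n)}$ is zero, $B$ is *right nilpotent*.

Free skew braces exist by universal algebra. The problem is to say what they are. Vendramin asks for a construction of the free brace and the free skew brace [V, Problem 12]. He also asks for the free cycle set, remarking that a good description could be used to compute homology [V, Problem 1].

### Previous results

- Orza [O] gave a construction of the free skew brace. To my knowledge, it does not identify the two groups or solve the word problem.
- The strongest structural results I know are those of Jespers, Letourmy, Properzi, Trombetti and Van Antwerpen [J+]. They treat free *right nilpotent* skew braces of a fixed class. These have free additive and multiplicative groups, and are residually finite and Hopfian. The same authors solve the word problem for free right nilpotent solutions.
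- Gran, Letourmy and Vendramin [GLV] obtained Hopf formulae for the *second* comonadic homology of skew braces. Letourmy and Vendramin [LV] showed that the Schur multiplier of a finite skew brace $B$ is annihilated by $|B|^2$.
- There are linear analogues in characteristic zero. Free pre-Lie algebras are free Lie algebras [Ch], and their subalgebras are free [DU].

### New results

Fix a non-trivial variety of groups $\mathcal V$. A *$\mathcal V$-brace* is a skew brace with $B_+\in\mathcal V$. The varieties of all groups and of abelian groups give skew braces and braces.

**Theorem A (structure).** *Let $F$ be the free $\mathcal V$-brace on a set $X$.*

1. *$F_\circ$ is a free group. For braces and skew braces it has infinite rank if $X\neq\emptyset$.*
2. *$F_+$ is the $\mathcal V$-free group on the elements $\lambda_g(x)$, $(g,x)\in F\times X$.*
3. *Let $(\bar x)_{x\in X}$ be a family in a $\mathcal V$-brace $B$. If $B_+$ is $\mathcal V$-free on the elements $\lambda_g(\bar x)$, $(g,x)\in B\times X$, then the induced homomorphism $F\to B$ is injective.*

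**Theorem B (Nielsen–Schreier).** *Every sub-skew brace of a free skew brace is free.*

The analogue of Theorem B for braces is false (Example 4.2).

**Theorem C (finite quotients).** *For every prime $p$, a free brace or free skew brace embeds in a product of right nilpotent quotients of finite $p$-power order. Hence every identity valid in all finite (skew) braces is valid in all (skew) braces. The free objects of finite rank are Hopfian and have solvable word problem.*

Corollary 5.2 answers [V, Problem 1] for non-degenerate cycle sets. Degenerate cycle sets are not treated here.

Let $B_\bullet\to B$ be the cotriple resolution by free skew braces [BB]. As in [GLV], put $H_n(B,\mathrm{Grp})=\pi_{n-1}(B_\bullet/B_\bullet^{(2)})$, and define $H_n(B,\mathrm{Ab})$ using the abelianization of $B_\bullet/B_\bullet^{(2)}$. A $\Gamma(B)$-module $M$ gives cotriple cohomology groups $D^n(B,M)$, defined in Section 6.

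**Theorem D (homology).** *Let $W(B)$ be the mapping cone of $K(B_\circ,1)\to K(\Gamma(B),1)$. For all $n\ge1$ there are natural isomorphisms*
$$H_n(B,\mathrm{Grp})\cong\pi_nW(B),\qquad H_n(B,\mathrm{Ab})\cong H_n(\Gamma(B),B_\circ;\mathbb Z),$$
$$D^{n-1}(B,M)\cong H^{n}(\Gamma(B),B_\circ;M).$$
*If $B$ is a brace and one resolves by free braces instead, the $n$-th homology with coefficients in $\mathrm{Ab}$ is $H_{n-1}(B_\circ;B_+)$.*

The relative cohomology above is the cohomology of groups with operators of [CGO]. The recent preprint [YD] also draws on that theory, and I have not compared it in detail with Theorem D. I claim no priority for using these relative groups as invariants. The content of Theorem D is their identification with the comonadic theory in all degrees, which rests on Theorem A.

### Method

The approach comes from Paoli's work on crossed modules [P, §§5, 8]. She replaces a (pre)crossed module by its semidirect product with its structure maps. Free objects then become pairs of free groups, so the cotriple resolution computes relative group cohomology. The degreewise quotient of the resolution is a free simplicial group modelling a classifying space.

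A crossed module gives a semidirect product with one section and two retractions. A skew brace gives one with one retraction and two sections (compare [BE]). In Paoli's setting the required freeness was already known. Here we prove it, by a free completion in the spirit of M. Hall's free projective planes. The same semidirect product then yields Theorem B, and her resolution argument yields Theorem D. We use standard Bass–Serre theory [S].

## 2. Two lemmas

Write $\mathrm{Fr}(I)$ for the free group on $I$. Additively written groups need not be abelian.

Let $G$ act on a group $A$ by automorphisms. A *cocycle* is a map $\pi:G\to A$ with $\pi(gh)=\pi(g)+g\pi(h)$. Equivalently, $g\mapsto(\pi(g),g)$ is a homomorphism $G\to A\rtimes G$. A cocycle defines an action of $G$ on the set $A$:
$$g\star a=\pi(g)+ga .$$
If $\pi$ is bijective, transporting the multiplication of $G$ makes $A$ a skew brace in which $\lambda_{\pi(g)}(a)=ga$. Conversely, the identity map $B_\circ\to B_+$ of a skew brace is a cocycle.

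Fix $X$. For a group $G$, let $A(G)$ be the $\mathcal V$-free group on the symbols $gx$, $(g,x)\in G\times X$, with $G$ acting by left translation. If $K\le H$, then $A(K)\le A(H)$.

For a coset $v=hK$, let $\rho_v$ be the retraction of $A(H)$ onto $hA(K)$ that kills all $gx$ with $g\notin v$. Each $a\in A(H)$ has a finite *support*
$$\operatorname{supp}a=\{v\in H/K:\rho_v(a)\ne0\}.$$

**Lemma 2.1.** *Let $K\le H$, let $\pi:H\to A(H)$ be a cocycle, and let $(t_\alpha)_{\alpha\in I}$ be a family in $H$. Assume that:*

- *$\pi(K)\subseteq A(K)$, and the $\star$-action of $K$ on $A(K)$ is free;*
- *the elements $0$ and $\pi(t_\alpha)$, $\alpha\in I$, lie in pairwise distinct $\star$-orbits of $K$ on $A(K)$.*

*Then the homomorphism $K*\mathrm{Fr}(I)\to H$, $\alpha\mapsto t_\alpha$, is injective. If it is also surjective, the $\star$-action of $H$ on $A(H)$ is free.*

*Proof.* Put $I_0=I\sqcup\{0\}$ and $t_0=1$. Let $\Delta(H)$ be the bipartite graph with vertex set $H\sqcup H/K$ and edge set $H\times I_0$, where $(h,\alpha)$ joins $hK$ to $ht_\alpha$.

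Take distinct edges $(hk,\alpha)$ and $(hk',\beta)$ at the vertex $hK$, with other endpoints $u$ and $u'$. Then
$$-\pi(u)+\pi(u')=h\bigl(-(k\star\pi(t_\alpha))+k'\star\pi(t_\beta)\bigr).$$
By the hypotheses, this is a non-zero element of $hA(K)$.

Now let $u_0,v_1,u_1,\dots,v_n,u_n$ be a path without backtracking, where the $u_i$ lie in $H$ and the $v_i$ are distinct cosets. Adding the successive differences and applying the retractions gives
$$\operatorname{supp}\bigl(-\pi(u_0)+\pi(u_n)\bigr)=\{v_1,\dots,v_n\}.\tag{1}$$
In particular $u_0\ne u_n$ if $n\geq1$. So $\Delta(H)$ is a forest.

The analogous graph for $K*\mathrm{Fr}(I)$ is connected. Its map to $\Delta(H)$ is locally injective, because in both graphs the edges at an element are indexed by $I_0$ and the edges at a coset by $K\times I_0$. A locally injective map from a connected graph to a forest is injective. This proves the first assertion.

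If $H=K*\mathrm{Fr}(I)$, then $\Delta(H)$ is a tree on which $H$ acts without inversions. Suppose $g\star a=a$.

If $g$ fixes a vertex, we may conjugate and assume $g\in K$. The retraction $\rho_K$ is $K$-equivariant and fixes $\pi(g)$. Hence $g\star\rho_K(a)=\rho_K(a)$, so $g=1$.

Otherwise $g$ is hyperbolic, and the distance from $1$ to $g^m$ tends to infinity. By (1), so does $|\operatorname{supp}\pi(g^m)|$. But $\pi(g^m)=a-g^ma$ has support of size at most $2|\operatorname{supp}a|$, a contradiction. ∎

The next construction is standard for relative Rota–Baxter operators; see [BGST].

**Lemma 2.2.** *Let $Q$ be a skew brace, let $Q_\circ$ act on a group $E$ by automorphisms, and let $\varepsilon:E\to Q_+$ be an equivariant homomorphism. Then*
$$e\circ e'=e+\varepsilon(e)\cdot e'$$
*makes $E$ a skew brace and $\varepsilon$ a homomorphism of skew braces. If $Q$ is right nilpotent, so is $E$.*

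*Proof.* Equivariance gives $\varepsilon(e\circ e')=\varepsilon(e)\circ\varepsilon(e')$, and associativity follows. The element $0$ is an identity and left translations are bijective, so $(E,\circ)$ is a group. The map $\lambda_e$ is the automorphism given by $\varepsilon(e)$, which gives the skew brace identity. If $Q^{(n)}=0$, then $E^{(n)}\subseteq\ker\varepsilon$ acts trivially, so $E^{(n+1)}=0$. ∎

## 3. Proof of Theorem A

**Construction.** We build groups $G_k$ with cocycles $\pi:G_k\to A(G_k)$ whose $\star$-actions are free. Start with $G_0=1$.

Given $G_k$, choose representatives $(a_t)_{t\in T_k}$ of the $\star$-orbits on $A(G_k)$ other than the orbit of $0$. Put
$$G_{k+1}=G_k*\mathrm{Fr}(T_k).$$
Extend $\pi$ to the unique cocycle $G_{k+1}\to A(G_{k+1})$ with $\pi(t)=a_t$. By Lemma 2.1, the new $\star$-action is free.

Let $T=\bigsqcup T_k$ and $G=\bigcup G_k=\mathrm{Fr}(T)$. Then $A(G)=\bigcup A(G_k)$. The $\star$-action of $G$ on $A(G)$ is free. It is transitive because $A(G_k)\subseteq G_{k+1}\star0$.

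Since $\pi(g)=g\star0$, the cocycle $\pi:G\to A(G)$ is bijective. It defines a $\mathcal V$-brace $F$ with $F_+=A(G)$ and $F_\circ\cong G$. Identify $x\in X$ with $1x$.

**Universal property.** A sub-skew brace containing $X$ and $\pi(G_k)$ contains $A(G_k)$, hence $\pi(T_k)$, hence $\pi(G_{k+1})$. So $X$ generates $F$.

Let $x\mapsto\bar x$ be a map to a $\mathcal V$-brace $B$. A homomorphism $f:G_k\to B_\circ$ induces an equivariant homomorphism
$$f^+:A(G_k)\to B_+,\qquad gx\mapsto\lambda_{f(g)}(\bar x).$$
Extend $f$ to $G_{k+1}$ by $f(t)=f^+(a_t)$. Inductively we obtain $f:G\to B_\circ$ and $f^+:A(G)\to B_+$.

Both $f$ and $f^+\pi$ are cocycles $G\to B_+$ for the action $g\mapsto\lambda_{f(g)}$. They agree on $T$, so they are equal. Thus $f^+:F\to B$ is a homomorphism of skew braces extending $x\mapsto \bar x$, and $F$ is free on $X$.

For braces and skew braces, $T_0$ is infinite if $X\ne\emptyset$. This proves parts 1 and 2.

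**Part 3.** Put $H=B_\circ$. The hypothesis identifies $B_+$ with $A(H)$, so the identity of $B$ is a cocycle $\pi_B:H\to A(H)$.

Suppose $f$ is injective on $G_k$, and put $K=f(G_k)$. Then $f^+$ identifies $A(G_k)$ with $A(K)$, compatibly with the $\star$-actions. Also $\pi_B(f(t))=f^+(a_t)$ for $t\in T_k$. Lemma 2.1 therefore applies to the family $(f(t))_{t\in T_k}$, and $f$ is injective on $G_{k+1}$. By induction $f$ is injective, and hence so is $f^+=f\pi^{-1}$. ∎

## 4. Proof of Theorem B

Now let $\mathcal V$ be the variety of all groups. Keep the notation of Section 3, and write $A=A(G)$.

We write $\Gamma=A\rtimes G$ multiplicatively and regard $A$ and $G$ as subgroups. The retraction $\mathrm{pr}:\Gamma\to G$ has a second homomorphic section
$$j(g)=\pi(g)\,g .$$

For any group $H$, the kernel of $H*\mathrm{Fr}(Y)\to H$ is free on the elements $hyh^{-1}$. It follows that
$$\Gamma=G*\mathrm{Fr}(X)=\mathrm{Fr}(X\sqcup T).\tag{2}$$

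Give the letters of $X$ *level* $0$ and those of $T_k$ level $k+1$. Let $\Gamma_k=A(G_k)\rtimes G_k$ be the subgroup generated by the letters of level at most $k$. For $t$ of level $k+1$,
$$j(t)=a_tt\quad\text{with } a_t\in\Gamma_k .\tag{3}$$

Let $B\subseteq F$ be a sub-skew brace. Put $H=\pi^{-1}(B)\le G$ and $\Lambda=B_+\rtimes H\le\Gamma$. The identity $j(g')g^{-1}=\pi(g')\cdot g'g^{-1}$ shows that, for $g,g'\in G$,
$$j(g')g^{-1}\in\Lambda\iff g,g'\in H.\tag{4}$$
It also shows that $\Lambda=j(H)H$. Taking inverses, $\Lambda=Hj(H)$.

We shall find a family $Y$ in $B$ such that $\Lambda=H*\mathrm{Fr}(Y)$ and $Y$ generates $B$ as a skew brace. The first property says that $B_+$ is free on the elements $\lambda_b(y)$, $(b,y)\in B\times Y$. By Theorem A(3), the two properties together imply that $B$ is free on $Y$.

### Step 1: a tree adapted to both sections

Let $D$ be the set of elements of $\Lambda j(G)$ that do not lie in $\Lambda$. Define a graph $\mathcal T$ with vertex set $\Gamma$. For each $\gamma\in\Gamma$ and each letter $z\in X\sqcup T$, it has one edge from $\gamma\ell^{-1}$ to $\gamma$, with label
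$$\ell=\begin{cases}j(z)&\text{if }z\in T\text{ and }\gamma\in D,\\ z&\text{otherwise.}\end{cases}$$
The level of this edge is the level of $z$. The group $\Lambda$ acts freely on $\mathcal T$ by left multiplication, preserving labels and levels.

*Claim.* The edges of level at most $k$ form a forest. The vertex sets of its components are the cosets $\gamma\Gamma_k$.

This holds for the Cayley tree of the basis (2), and it holds for $\mathcal T$ when $k=0$. Assume it for $k$, and collapse the components. By (3), an edge of level $k+1$ associated with $(\gamma,t)$ joins $\gamma t^{-1}\Gamma_k$ to $\gamma\Gamma_k$, whichever label it has. So these edges form the same quotient graph as they do in the Cayley tree. The claim follows for $k+1$.

Thus $\mathcal T$ is a tree. By (4), $G\cap D=\emptyset$, so $\mathcal T$ contains the Cayley tree $\mathcal T_G$ of $G=\mathrm{Fr}(T)$. Distinct $\Lambda$-translates of $\mathcal T_G$ are disjoint, and its stabilizer is $\Lambda\cap G=H$.

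### Step 2: a free product decomposition

Let $Z=\Lambda\backslash\mathcal T$, and let $R\subseteq Z$ be the image of $\mathcal T_G$. Enlarge $R$ to $R'$ by adding the edges of a maximal tree of $Z/R$. Then $R'$ contains every vertex of $Z$ and deformation retracts onto $R$.

Let $\mathcal S$ be the component of the preimage of $R'$ that contains $\mathcal T_G$, and let $S\supseteq G$ be its vertex set. The stabilizer of $\mathcal S$ is $H$. The set $S$ meets each coset $\Lambda\gamma$ in exactly one coset $H\gamma'$.

Collapse every translate of $\mathcal S$. The result is a $\Lambda$-tree with one orbit of vertices, vertex stabilizer $H$, and trivial edge stabilizers. Bass–Serre theory gives the following.

> (∗) For each edge $e$ of $Z$ outside $R'$, let $\delta_e\in\Lambda$ be such that some lift of $e$ runs from $S$ to $\delta_eS$. Then $\Lambda$ is the free product of $H$ and a free group with basis $(\delta_e)$.

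### Step 3: the choice of $Y$

For each $v\in H\backslash G$, choose $g_v\in v$ with
$$j(g_v)\in S,$$
taking $g_H=1$. This is possible: for $g\in v$, the $H$-invariant set $S$ meets $\Lambda j(g)=Hj(H)j(g)=Hj(v)$.

For $w\in\Lambda\backslash\Gamma$, the map $\mathrm{pr}$ sends $S\cap w$ bijectively onto the coset $\mathrm{pr}(w)\in H\backslash G$. Let $r(w)\in S\cap w$ be the element sent to $g_{\mathrm{pr}(w)}$. Since $g_v$ and $j(g_v)$ both lie in $S$,
$$r(\Lambda g)=g_{Hg},\qquad r(\Lambda j(g))=j(g_{Hg})\qquad(g\in G).\tag{5}$$

Put $c(w,\gamma)=r(w)\,\gamma\,r(w\gamma)^{-1}\in\Lambda$. Then
$$c(w,\gamma\gamma')=c(w,\gamma)\,c(w\gamma,\gamma').\tag{6}$$
For an edge $e$ of $Z$ with initial vertex $w$ and label $\ell$, write
$$\gamma_e=c(w,\ell)=y_eh_e,\qquad y_e\in B_+,\ h_e\in H.$$

The lift of $e$ that starts at $r(w)$ ends in $\gamma_eS=y_eS$. If $e$ lies in $R'$, this lift lies in $\mathcal S$, so $\gamma_e\in H$ and $y_e$ is trivial.

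Let $Y=(y_e)_{e\notin R'}$. By (∗), $\Lambda=H*\mathrm{Fr}(Y)$.

### Step 4: $Y$ generates $B$

Let $C\subseteq B$ be the sub-skew brace generated by $Y$. It contains every $y_e$. Put $\Lambda_C=C_+\rtimes\pi^{-1}(C)$.

By Schreier's lemma, $H$ is generated by the elements
$$s(v,t)=g_v\,t\,g_{vt}^{-1}\qquad(v\in H\backslash G,\ t\in T).$$
So it suffices to prove that $\pi(s(v,t))\in C$ for all $v$ and $t$. We use induction on the level of $t$.

Let $t$ have level $k+1$, and assume the assertion for all letters of $T$ of level at most $k$. For $k=0$ this assumption is empty.

For an edge $e$ of level at most $k$, the element $h_e=\mathrm{pr}(\gamma_e)$ is either trivial or of the form $s(v',t')$ with $t'$ of level at most $k$. Hence $\gamma_e\in\Lambda_C$. If $a\in\Gamma_k$, then by the Claim $r(w)$ and $r(w)a$ are joined by edges of level at most $k$. So (6) gives
$$c(w,a)\in\Lambda_C\qquad\text{for all }w\text{ and all }a\in\Gamma_k.\tag{7}$$

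Put $s=s(v,t)$ and $w=\Lambda j(g_v)$. There are two cases.

*Case $vt\ne H$.* By (4), $j(g_vt)\in D$. So $\mathcal T$ has an edge labelled $j(t)$ from $j(g_v)$ to $j(g_vt)$. By (5), its image $e$ in $Z$ satisfies
$$\gamma_e=j(g_v)j(t)j(g_{vt})^{-1}=j(s)=\pi(s)s.$$
Hence $\pi(s)=y_e\in C$.

*Case $vt=H$.* Now $s=g_vt$, and (3) gives
$$\pi(s)=j(s)s^{-1}=j(g_v)\,a_t\,g_v^{-1}.$$
This element lies in $\Lambda$, so $wa_t=\Lambda g_v$. By (5) and (7),
$$\pi(s)=c(w,a_t)\in\Lambda_C\cap A=C.$$

This completes the induction. Thus $C=B$, and $B$ is free on $Y$. ∎

Unlike the case of groups, finite index does not preserve finite generation.

**Corollary 4.1.** *Let $B$ be a proper sub-skew brace of a free skew brace. If $B$ is a non-zero ideal, or has finite index in both groups, then $B$ is free of infinite rank.*

*Proof.* Choose $a\in A$ outside $B$. Then $a\notin\Lambda G$. The Kurosh subgroup theorem, applied to (2), gives $\Lambda=H*H'*L$ with $H'\cong\Lambda\cap aGa^{-1}$. So $\mathrm{Fr}(Y)\cong\Lambda/\langle\!\langle H\rangle\!\rangle$ maps onto $H'$.

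If $B$ is a non-zero ideal, then $\Lambda$ is normal in $\Gamma$ and $H'\cong H$. This group has infinite rank by Theorems B and A(1). If $B$ has finite index, $H'$ is isomorphic to a subgroup of finite index in $G$, which again has infinite rank. In both cases $Y$ is infinite. ∎

**Example 4.2.** Let $F$ be the free *brace* on one generator, so that $F_+=\mathbb ZG$. Let $B$ be the kernel of the surjection onto the brace $\mathbb Z/2$, and put $H=B_\circ$. There is an exact sequence of $H$-modules
$$0\to B_+\to\mathbb ZG\to\mathbb Z/2\to0.$$
Since $\mathbb ZG$ is free over $\mathbb ZH$, the group $H_1(H;\mathbb Z/2)$ embeds in the coinvariants $(B_+)_H$. It is non-zero because $H$ is a non-trivial free group. For a free brace these coinvariants are torsion-free, by Theorem A(2). So $B$ is not a free brace.

## 5. Finite quotients and free solutions

### Proof of Theorem C

We use only that $\mathcal V$-free groups are residually finite $p$-groups. This holds for free groups and for free abelian groups.

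Let $\mathcal C$ be the class of right nilpotent $\mathcal V$-braces of finite $p$-power order. It is closed under subobjects and finite products. Let $\bar F$ be the image of $F$ in the product of all its quotients in $\mathcal C$. By Theorem A(3), it suffices to show that
$$\theta:A(\bar F_\circ)\to\bar F_+,\qquad gx\mapsto\lambda_g(\bar x),$$
is an isomorphism. It is surjective by Theorem A(2).

Let $0\ne w\in A(\bar F_\circ)$. A word representing $w$ involves finitely many elements $g\in\bar F$. Choose a homomorphism $\varphi:\bar F\to Q\in\mathcal C$ that separates them. Distinct letters of the word then map to distinct basis elements of $A(Q_\circ)$. So the image $w'\in A(Q_\circ)$ of $w$ is non-zero.

Define an equivariant homomorphism
$$\varepsilon:A(Q_\circ)\to Q_+,\qquad qx\mapsto\lambda_q(\varphi(\bar x)).$$
Choose a normal subgroup of $p$-power index in $A(Q_\circ)$ that omits $w'$. Let $N$ be the intersection of its finitely many $Q_\circ$-translates with $\ker\varepsilon$. By Lemma 2.2, $E=A(Q_\circ)/N$ is a member of $\mathcal C$.

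The homomorphism $F\to E$, $x\mapsto 1x+N$, therefore factors through a homomorphism $\psi:\bar F\to E$. We have $\varepsilon\psi=\varphi$, since these agree on generators. Hence
$$\psi(\lambda_g(\bar x))=\varphi(g)x+N .$$
It follows that $\psi\theta(w)=w'+N\ne0$. So $\theta$ is injective, and $F\cong\bar F$.

To decide whether two terms are equal in $F$, enumerate in parallel the consequences of the finitely many axioms and the evaluations of the terms in finite (skew) braces. One of the two enumerations settles the question. This is McKinsey's argument.

Finally, suppose $X$ is finite and $\alpha:F\to F$ is a surjective homomorphism. For finite $Q$, precomposition with $\alpha$ is injective on the finite set $\mathrm{Hom}(F,Q)$, hence bijective. So every homomorphism to a finite skew brace kills $\ker\alpha$, and $\ker\alpha=0$. This is Mal'cev's argument. ∎

**Remark 5.1 (a model without choices).** Put $Q_0=0$ and $Q_{n+1}=A((Q_n)_\circ)$. Make $Q_{n+1}$ a skew brace by Lemma 2.2, using $\varepsilon(qx)=\lambda_q(x)$, and map $x\in X$ to $1x\in Q_{n+1}$. Then $F$ is the sub-skew brace of $\varprojlim Q_n$ generated by $X$. Indeed, every finite subset of that sub-skew brace is separated in some $Q_n$, so the proof above applies with $Q=Q_n$ and $N=0$.

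### Free involutive solutions

An *involutive solution* is a set $P$ with an involution $r(u,v)=(\sigma_u(v),\tau_v(u))$ of $P^2$ that satisfies the braid relation, and for which all $\sigma_u$ and $\tau_v$ are bijective. These objects are equivalent to non-degenerate cycle sets. They form a finitely axiomatized variety with four binary operations $\sigma^{\pm1},\tau^{\pm1}$.

We use two known facts [ESS, R, CJO]:

- Every brace is an involutive solution, with $\sigma_u=\lambda_u$ and $\tau_v(u)=\lambda_{\lambda_u(v)}^{-1}(u)$.
- Every involutive solution is isomorphic to a $\lambda$-invariant subset of a brace.

The bijections $\sigma_u$ and $\tau_v$ preserve each $\lambda$-orbit, so every $\lambda$-invariant subset of a brace is a subsolution.

**Corollary 5.2.** *Let $F$ be the free brace on $X$. The free involutive solution on $X$ is the additive basis*
$$P_X=\{\lambda_g(x)\}\cong F\times X .$$
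*It is residually finite, and it has solvable word problem for finite $X$.*

*Proof.* Let $P$ be a $\lambda$-invariant subset of a brace $B$. A map $X\to P$ extends to a homomorphism $F\to B$, which carries $P_X$ into $P$. It remains to show that the subsolution $U$ generated by $X$ is all of $P_X$.

Let $K\le F_\circ$ be generated by $U$. Then $U$ is $\lambda_K$-invariant, so $K$ lies in the additive span of $U$.

For $u\in U$, let $y$ be the multiplicative inverse of $-u$. From $y\circ(-u)=0$ we get $\lambda_y(u)=y$, so $\tau_u(y)=u$. Hence $y=\tau_u^{-1}(u)\in U$, and $-u\in K$.

For $k\in K$ and $u\in U$ it follows that
$$k\pm u=k\circ\bigl(\pm\lambda_k^{-1}(u)\bigr)\in K.$$
So $K$ equals the additive span of $U$, and is a sub-brace containing $X$. Thus $K=F$ and $U=P_X$. The last assertions follow from Theorem C. ∎

## 6. Proof of Theorem D

We follow Paoli's resolution argument. Put $G_\bullet=(B_\bullet)_\circ$ and $\Gamma_\bullet=\Gamma(B_\bullet)$. Subscripts now denote simplicial degree.

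The augmented simplicial set $B_\bullet\to B$ has an extra degeneracy, and the underlying simplicial set of $\Gamma_\bullet$ is $B_\bullet\times B_\bullet$. Hence
$$G_\bullet\to B_\circ\quad\text{and}\quad\Gamma_\bullet\to\Gamma(B)\quad\text{are weak equivalences.}\tag{8}$$
If $B_m$ is free on $X_m$, then (2) gives
$$\Gamma_m=G_m*\mathrm{Fr}(X_m).\tag{9}$$

**Homology.** The simplicial group $S_\bullet=B_\bullet/B_\bullet^{(2)}$ is naturally isomorphic to $\Gamma_\bullet/\langle\!\langle G_\bullet\rangle\!\rangle$. In particular $S_m\cong\mathrm{Fr}(X_m)$.

Write $\mathsf N$ for the nerve. The classifying space of a free product is the wedge of the classifying spaces of its factors. So, by (9), each natural map $\mathsf N\Gamma_m/\mathsf NG_m\to\mathsf NS_m$ is a weak equivalence.

Degreewise weak equivalences of bisimplicial sets induce weak equivalences of diagonals [GJ, IV.1.7]. Together with (8), this gives natural weak equivalences
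$$W(B)\simeq\mathsf N\Gamma(B)/\mathsf NB_\circ\ \longleftarrow\ \operatorname{diag}(\mathsf N\Gamma_\bullet/\mathsf NG_\bullet)\ \longrightarrow\ \operatorname{diag}\mathsf NS_\bullet .$$
The last space is the classifying space of $S_\bullet$. Therefore
$$\pi_nW(B)\cong\pi_{n-1}S_\bullet=H_n(B,\mathrm{Grp}).$$

Each $S_m$ is free, so the spectral sequence $E^1_{mq}=\widetilde H_q(S_m)\Rightarrow\widetilde H_{m+q}(W(B))$ is concentrated in the row $q=1$. Hence
$$H_n(\Gamma(B),B_\circ;\mathbb Z)\cong\pi_{n-1}(S_\bullet^{\rm ab})=H_n(B,\mathrm{Ab}).$$

**Cohomology.** Let $M$ be a $\Gamma(B)$-module. Lemma 2.2, applied to the projection $M\rtimes B_+\to B_+$, gives a skew brace $E$ over $B$.

For a skew brace $B'$ over $B$, the homomorphisms $B'\to E$ over $B$ are the $B'_\circ$-equivariant derivations $B'_+\to M$. Equivalently, they are the derivations $\Gamma(B')\to M$ that vanish on $B'_\circ$. Call this abelian group $\mathrm{Der}(B',M)$, and define
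$$D^n(B,M)=H^n\mathrm{Der}(B_\bullet,M).$$

Consider the double complex of relative inhomogeneous cochains
$$L^{m,q}=\ker\bigl(C^q(\Gamma_m;M)\to C^q(G_m;M)\bigr).$$

For fixed $q$, (8) shows that its cohomology is concentrated in $m=0$. There it equals the group of relative $q$-cochains of $(\Gamma(B),B_\circ)$. So the total cohomology is $H^*(\Gamma(B),B_\circ;M)$.

For fixed $m$, (9) shows that $K(\Gamma_m,1)$ is obtained from $K(G_m,1)$ by attaching $1$-cells. So the cohomology is concentrated in $q=1$. Since $L^{m,0}=0$, it equals $\mathrm{Der}(B_m,M)$ there. The total cohomology in degree $n$ is therefore also $D^{n-1}(B,M)$.

**Braces.** Now let $B_\bullet\to B$ be the resolution by free braces, and again put $G_\bullet=(B_\bullet)_\circ$. Consider the double complex of bar chains $\mathbb Z[G_m^q]\otimes(B_m)_+$.

For fixed $q$ it resolves $\mathbb Z[B_\circ^q]\otimes B_+$, by the Eilenberg–Zilber and Künneth theorems. So its total homology is $H_*(B_\circ;B_+)$.

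For fixed $m$, the module $(B_m)_+$ is free over $\mathbb ZG_m$, by Theorem A(2). The homology is therefore concentrated in $q=0$. There it equals the coinvariants $((B_m)_+)_{G_m}$, which form the abelianization of the brace $B_m$. Comparing the two computations proves the last assertion. ∎

**Corollary 6.1.** *If $B$ is a finite skew brace, then $H_n(B,\mathrm{Ab})$ is finite and annihilated by $|B|$ for every $n\ge1$.*

*Proof.* Since $B_\circ$ is a retract of $\Gamma(B)$, this group is the cokernel of $H_n(B_\circ)\to H_n(\Gamma(B))$. The target is finite. By transfer, the cokernel is annihilated by the index $[\Gamma(B):B_\circ]=|B|$. ∎

**Example 6.2.** Let $B$ be a group $G$ with both operations equal. Then $\Gamma(B)=G\times G$, so
$$H_2(B,\mathrm{Ab})\cong H_2(G)\oplus(G^{\rm ab}\otimes G^{\rm ab}).$$
This is consistent with the cocycle computation in [LV]. For $G=\mathbb Z$ we have $W(B)\simeq S^1\vee S^2$, so $H_n(\mathbb Z,\mathrm{Grp})\cong\pi_n(S^1\vee S^2)$ for all $n\ge1$.
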